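\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathsf{e}}
\newcommand{\Tb}{\boldsymbol T}
\newcommand{\stan}{\mathsf W}
\newcommand{\cL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Conformal data and continuous spectrum of the dilute $A_2^{(2)}$ loop model at the Bl\"ote--Nienhuis theta point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The dilute $A_2^{(2)}$ loop model with $\lambda=\frac{3\pi}8$ and $0<u<\frac\pi8$ is the integrable theta point of Bl\"ote and Nienhuis for collapsing polymers. Its weights are positive, yet its continuum limit is predicted to be a non-compact conformal field theory. We solve its functional equations for the largest eigenvalue on a cylinder of circumference $N$, with no assumption on analyticity or Bethe roots. If non-contractible loops have fugacity $\alpha=2\cos\phi$, the effective central charge is $2-12\phi^2/\pi^2$ for $\phi\le\frac\pi4$ and $-1+4(1-\phi/\pi)^2$ for $\frac\pi4\le\phi<\frac\pi2$. The one-leg exponent is $-\frac5{48}$. For $\phi<\frac\pi4$, and in the one-leg sector, the leading correction to the effective central charge is $-9\pi^2/\log^2N$. We deduce that the scaling limit has uncountably many critical exponents for almost every $\alpha$.

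\medskip\noindent\textbf{Keywords:} Loop models, polymer collapse, functional equations, non-compact conformal field theory
\end{abstract}

\tableofcontents

\section{Introduction}

The fusion hierarchy of a solvable lattice model gives functional equations for the eigenvalues of its transfer matrix. Conformal data are extracted by turning them into integral equations and evaluating the finite-size corrections with dilogarithms \cite{KP92}. For this, one must know where the eigenvalue has zeros, and that the solution at hand is the largest eigenvalue. Both facts are usually taken from numerics. For the dilute $A_2^{(2)}$ loop models, Morin-Duchesne and Pearce \cite{MDP} derived the functional equations on all critical branches, including the non-compact one, and left their solution open. The case of site percolation was later solved under analyticity assumptions of this kind \cite{MDKP}.

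The non-compact branch, or regime III of the Izergin--Korepin model \cite{IK}, is $\frac\pi3<\lambda<\frac\pi2$, $0<u<3\lambda-\pi$. It appears in \cite{MDP} through the equivalence $(\lambda,u)\mapsto(\pi-\lambda,-u)$. At $\lambda=\frac{3\pi}8$ it describes a polymer with self-attraction and stiffness \cite{BN}. Warnaar, Batchelor and Nienhuis \cite{WBN} studied this point by analytic and numerical Bethe ansatz. They found a central charge that is not analytic in the twist, and exponents different from those of the Duplantier--Saleur theta point \cite{DS}. Simulations did not reproduce these exponents \cite{BOP}. Vernier, Jacobsen and Saleur \cite{VJS14,VJS15} proposed an explanation: the limit is the Euclidean black hole theory, the exponents form a continuum, and convergence is logarithmic. Their evidence is numerical and field-theoretic. The same picture had been proposed for the staggered six-vertex model \cite{IJS,CI,BKKL}, whose groundstate Bethe roots lie on straight lines. In regime III they form distorted strings, and the transfer matrix is not Hermitian.

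In this paper we prove these predictions at the polymer point for the largest eigenvalue with zero or one defect, and we prove that the limiting spectrum is not discrete. To our knowledge, none of this was known rigorously. We also obtain the exact amplitude of the logarithmic correction. We do not obtain the two-leg exponent or the density of states.

The proof has three parts. First, at $\lambda=\frac{3\pi}8$ the functional equations close in a form with positive terms. This keeps zeros out of the analyticity strips as the inhomogeneities are moved away from a point where the transfer matrix is trivial. That starting point is the infinite-temperature limit of the quantum transfer matrix method \cite{Kl}. Second, on an interval of length proportional to $\log N$, the integral equations reduce to Liouville's equation. This mechanism is familiar from the sinh-Gordon model \cite{Zam}. Third, the two branches of the central charge are incompatible with a countable spectrum, by the theory of analytic multifunctions.

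Section~\ref{sec:def} defines the model and states the main results, Theorems~\ref{thm:c} and~\ref{thm:cont}. The functional equations are given in Section~\ref{sec:fun} and the integral equations in Section~\ref{sec:tba}. The theorems are proved in Sections~\ref{sec:fsc} and~\ref{sec:cont}. Open problems are listed in the conclusion, and the appendix proves the two propositions of Section~\ref{sec:fun}.

\section{Definition of the model and main results}\label{sec:def}

\subsection{Weights and standard modules}

We use the conventions of \cite{MDP}. There are nine tiles. Tile 1 is empty. Tiles 2, 3, 4, 5 carry one arc, joining respectively the edges left--top, bottom--right, left--bottom and top--right. Tiles 6 and 7 carry a vertical and a horizontal segment. Tile 8 combines 2 and 3, and tile 9 combines 4 and 5. Put $\delta=\frac\pi8$. At $\lambda=3\delta$, contractible loops have fugacity $\beta=0$ and the weights are
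\begin{equation}
\begin{aligned}
\rho_1&=\frac{\sin(\delta+u)\sin(2\delta-u)}{\sin\delta\sin2\delta},&
\rho_{2,3}&=\frac{\sin(\delta-u)}{\sin\delta},&
\rho_{4,5}&=-\frac{\sin u}{\sin\delta},\\
\rho_{6,7}&=\frac{\sin u\sin(\delta-u)}{\sin\delta\sin2\delta},&
\rho_8&=\frac{\sin(2\delta+u)\sin(\delta-u)}{\sin\delta\sin2\delta},&
\rho_9&=\frac{\sin u\sin(3\delta-u)}{\sin\delta\sin2\delta}.
\end{aligned}
\end{equation}
The isotropic point $u=\delta/2$ is the theta point of \cite{BN,VJS15}.

The transfer matrix $\Tb(u)$ adds a periodic row of $N$ faces with spectral parameters $u-\xi_j$. These matrices commute for different $u$. They act on the standard module $\stan_{N,d}$, spanned by link states made of vacancies, non-crossing arcs and $d$ defects. Non-contractible loops have fugacity $\alpha$, and a defect crossing the seam has weight $\omega^{\pm1}$. We consider two cases:
\begin{equation}\label{cases}
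d=0,\quad N\text{ even},\quad\alpha=2\cos\phi,\quad0\le\phi<\tfrac\pi2;
\qquad\qquad
d=1,\quad N\text{ odd},\quad\omega=1,\quad\phi=\tfrac\pi4 .
\end{equation}

Multiplying each link state by $(-1)^{\#\text{arcs}}$ changes the signs of $\rho_4$ and $\rho_5$. If all $u-\xi_j$ lie in $(0,\delta)$, the entries of $\Tb(u)$ are then polynomials in $\alpha$ with nonnegative coefficients, and the diagonal entries are positive. The matrix is also irreducible. Indeed, one row can join two neighbouring strands, close a last arc around the cylinder, create an arc over vacancies, or move a defect across vacancies. So $\Tb(u)$ has a simple Perron eigenvalue. By commutativity, the Perron eigenvector is an eigenvector for all complex $u$.

\subsection{Conformal data}

Let $\Lambda_{N,d}(u)$ be the Perron eigenvalue for $\xi_j=0$ and fixed $u\in(0,\delta)$. Define $c_{N,d}$ by
\begin{equation}
\log\Lambda_{N,d}(u)=N\log\rho_1(u)+\frac{\pi\sin8u}{6N}\,c_{N,d}.
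\end{equation}

\begin{Theorem}\label{thm:c}
As $N\to\infty$ in the cases \eqref{cases},
\begin{align}
c_{N,0}&=2-\frac{12\phi^2}{\pi^2}-\frac{9\pi^2+o(1)}{\log^2N},&&0\le\phi<\tfrac\pi4,\label{c1}\\
c_{N,0}&=-1+4\Big(1-\frac\phi\pi\Big)^2+o(1),&&\tfrac\pi4\le\phi<\tfrac\pi2,\label{c2}\\
c_{N,1}&=\frac54-\frac{9\pi^2+o(1)}{\log^2N}.\label{c3}
\end{align}
\end{Theorem}

Scaling dimensions are measured from the empty configuration, so they equal $-c_{N,d}/12$ in the limit. Thus the one-leg exponent is $-\frac5{48}$, whereas it is $0$ at the Duplantier--Saleur point. In this normalisation the amplitude of $1/\log^2N$ is $3\pi^2/4\approx7.40$. The formula fitted in \cite{VJS14} gives $7.5$.

For the second result, let $\alpha$ be complex and let $\Sigma_N(\alpha)$ be the spectrum of $(\Tb(\delta/2)/\rho_1^N)^N$ on $\stan_{N,0}$, with $\xi_j=0$. A state of scaling dimension $\Delta$ corresponds to a limit point $\eE^{-2\pi\Delta}$.

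\begin{Theorem}\label{thm:cont}
Let $\mathcal N$ be any infinite set of even integers, and let $\Sigma(\alpha)$ be the set of subsequential limits of points of $\Sigma_N(\alpha)$ as $N\to\infty$ in $\mathcal N$. Then $\Sigma(\alpha)$ is uncountable for all $\alpha$ in the disc $|\alpha|<2$ outside a set of zero logarithmic capacity. In particular, it is uncountable for almost every $\alpha\in(0,2)$.
\end{Theorem}

\section{Functional equations}\label{sec:fun}

\subsection{Fusion relations}

We write
\begin{equation}
u=-\ir\delta z,\qquad z=x+\ir s,\qquad X=\eE^{-\pi z/4},\qquad F_k(z)=F(z+\ir k),\qquad f=\prod_{j=1}^N(1-\eE^{2\ir\xi_j}X).
\end{equation}
Subscripts are therefore shifts of $u$ by multiples of $\delta$, not of $\lambda$. Functions of $X$ have period $8\ir$, and we take $s$ modulo $8$. Polynomials and divisibility refer to the variable $X$.

Let $\Lambda$ be an eigenvalue of $f_1f_{-2}\Tb(u)/\prod_j\rho_1(u-\xi_j)$. It is a polynomial of degree at most $2N$. In \cite[Section 5.2]{MDP} it is proved that the fused matrices $\Tb^{1,1}$ and $\Tb^{2,0}$ are Laurent polynomials. In our normalisation this gives
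\begin{equation}\label{fusion}
f\ \big|\ \Lambda\Lambda_1-f_1f_{-1}f_2f_{-2},\qquad\quad f\ \big|\ \Lambda\Lambda_{-2}-f_{-1}f_{-2}\Lambda_3 .
\end{equation}
Let $\mathsf H(\phi)=\bigoplus_{d=-N}^N\stan_{N,|d|}$, where summand $d$ has twist $\omega=\eE^{\pm\ir(\phi-\pi d/4)}$, the sign is that of $d$, and $\alpha=2\cos\phi$. This space has dimension $3^N$. By the braid limits of \cite[Section 5.4]{MDP}, on summand $d$ we have
\begin{equation}\label{braid}
\lim_{x\to+\infty}\frac\Lambda{f_1f_{-2}}=1+2\cos\phi,\qquad
\lim_{x\to-\infty}\frac\Lambda{f_1f_{-2}}=1+2\cos\Big(\phi-\frac{\pi d}2\Big).
\end{equation}
Relations like \eqref{fusion} are the basis of the off-diagonal Bethe ansatz \cite{Hao}. We need to know that they have no spurious solutions.

\begin{Proposition}\label{prop:complete}
Suppose that no difference $\xi_i-\xi_j$ equals $\delta$, $2\delta$ or $3\delta$ modulo $\pi$. Then every polynomial of degree at most $2N$ that satisfies \eqref{fusion} and has constant term $1+2\cos\phi$ is a joint eigenvalue on $\mathsf H(\phi)$.
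\end{Proposition}

The proof is in Appendix~\ref{app:complete}.

\subsection{Closure relations}

Let $f$ and $Q$ be real polynomials and let $\phi$ be real. Define
\begin{equation}\label{P}
P=\frac{\eE^{\ir\phi/2}f_{-3}Q_{-2}Q_{-3}+\eE^{-\ir\phi/2}f_3Q_2Q_3}{Q}.
\end{equation}
The $T$-$Q$ relation of the model \cite{VR} can be written in either of the equivalent forms
\begin{equation}\label{TQ}
\Lambda Q_{-3}=\eE^{\ir\phi}f_{-1}f_2Q_3+\eE^{-\ir\phi/2}fP_2,\qquad
\Lambda Q_2=\eE^{\ir\phi/2}f_{-1}P_{-3}+\eE^{-\ir\phi}ff_{-3}Q_4 .
\end{equation}
For now we take \eqref{TQ} as the definition of a rational function $\Lambda$. We introduce
\begin{equation}
\begin{gathered}
B=\frac{\Lambda_{1/2}}{f_{3/2}f_{-3/2}},\qquad A=B_4,\qquad y=B_{1/2}B_{-1/2}-1,\qquad Y=A_{1/2}A_{-1/2}-1,\\
R=\frac{f_{3/2}f_{-3/2}Q_{1/2}Q_{-1/2}}{f_{5/2}f_{-5/2}Q_{7/2}Q_{-7/2}},\qquad E=\frac{RB}A,\\
\zeta=\eE^{-2\ir\phi}\frac{P_{-2}}{P_2},\qquad U=\eE^{4\ir\phi}B_{-1/2}\,\zeta,\qquad V=\frac{A_{-1/2}}\zeta .
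\end{gathered}
\end{equation}
The functions $P,A,B,y,Y,R,E$ are real on $\RR$. These quantities satisfy
\begin{gather}
\frac{P_{5/2}P_{-5/2}}{f_{5/2}f_{-5/2}Q_{7/2}Q_{-7/2}}=1+BR,\qquad
\frac{P_{3/2}P_{-3/2}}{f_{5/2}f_{-5/2}Q_{7/2}Q_{-7/2}}=A+R,\label{PP}\\
y=\eE^{-3\ir\phi/2}\frac{fP_2}{f_{-1}f_2Q_3}(1+U),\qquad
Y=\eE^{-3\ir\phi/2}\frac{f_4P_{-2}}{f_3f_{-2}Q_{-1}}(1+V),\label{yU}\\
E_{-1/2}=\frac yY\cdot\frac{f_1f_{-1}f_4Q}{f_3f_{-3}fQ_4}\cdot\frac{\eE^{-2\ir\phi}}\zeta\cdot\frac{1+1/V}{1+1/U}.\label{Eid}
\end{gather}
The first identity in \eqref{PP} follows by expanding with \eqref{P}. For the first identity in \eqref{yU}, take the complex conjugate of the first relation \eqref{TQ} on $\RR$, multiply it by $B_{-1/2}$, and use \eqref{TQ} again. In both lines, the second identity is the first one shifted by $4$. Dividing the two identities \eqref{yU} gives \eqref{Eid}.

\subsection{Analyticity strips}

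From now on,
\begin{equation}
\xi_j=(-1)^j\,t\delta/2\quad(1\le j\le N-d),\qquad\xi_N=0\ \text{ if }d=1,\qquad0<t<1 .
\end{equation}
The zeros of $f$ are at $z=\pm\ir t/2$, with one more at $z=0$ if $d=1$. The Perron eigenvector is the one defined at $u=\delta/2$.

\begin{Proposition}\label{prop:strips}
In the cases \eqref{cases}, with $(d,\phi)\ne(0,\frac\pi4)$, the Perron eigenvalue has the form \eqref{TQ}. Here $Q$ is a real polynomial of degree $N-d$ with constant term $1$, $P$ is a polynomial, and
\begin{enumerate}
\item[(a)] all zeros of $Q$ lie in $\frac52<|s|<3$;
\item[(b)] $P$ has no zeros in $\frac32\le|s|\le\frac52$, and $A$ and $B$ have no zeros in $|s|\le\frac12$;
\item[(c)] $Y>0$ and $y/x^{2d}>0$ on $\RR$.
\end{enumerate}
\end{Proposition}

The proof is in Appendix~\ref{app:strips}. The Perron eigenvalue of $\Tb(u)$ is real for real $u$. So $B$ is real on both axes, and $B$ and $y$ are even.

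\section{Integral equations}\label{sec:tba}

\subsection{Derivation}

Let $S$ be the strip $0\le s\le\frac12$, and put
\begin{equation}
a=\log A,\quad b=\log B,\quad D=\log E,\qquad
K_1(x)=\frac1{2\cosh\pi x},\quad K_2(x)=\frac\pi{\cosh^2\pi x}.
\end{equation}
The kernels have integrals $\frac12$ and $2$. By Proposition~\ref{prop:strips}, the functions $\tilde a=a_{-1/2}$, $\tilde b=b_{-1/2}$, $\tilde D=D_{-1/2}$ and $\ell=\log\zeta$ are bounded and analytic on $S$. We fix $\ell(+\infty)=-2\ir\phi$. The Poisson formula gives
\begin{equation}\label{ab}
b=K_1*\log(1+y),\qquad a=K_1*\log(1+Y).
\end{equation}
Hence $a,b>0$ on $\RR$, and $|a'|\le\pi a$, $|b'|\le\pi b$.

On the lower edge of $S$ we have $\ell=\ir\psi$ with $\psi$ real, $|U|^2=1+y$ and $|V|^2=1+Y$. On the upper edge, let $r(x)=\Re\ell(x+\frac\ir2)$. By \eqref{PP} and \eqref{yU},
\begin{equation}\label{top}
\eE^{2r}=\frac{1+E/B}{E+1/A},\quad
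|y_{1/2}|^2=AB(B+E)\Big|1+\frac1{U_{1/2}}\Big|^2,\quad
|Y_{1/2}|^2=AB\Big(A+\frac1E\Big)\Big|1+\frac1{V_{1/2}}\Big|^2 .
\end{equation}
In particular $|U_{1/2}|^2>B$ and $|V_{1/2}|^2>A$. So $|U|,|V|>1$ on $S$ away from the lower edge. By \eqref{yU} and (c), $Y$ has no zeros in $|s|\le\frac12$, and $y$ has the same zeros there as
\begin{equation}
m(z)=\Big[\tanh\tfrac\pi2\big(z-\tfrac{\ir t}2\big)\tanh\tfrac\pi2\big(z+\tfrac{\ir t}2\big)\Big]^{(N-d)/2}\tanh^{2d}\tfrac{\pi z}2 .
\end{equation}
Since $|m_{1/2}|=1$ on $\RR$,
\begin{equation}\label{yY}
\log(y/m)=K_1*\log|y_{1/2}|^2,\qquad\log Y=K_1*\log|Y_{1/2}|^2 .
\end{equation}
On $\RR$, let $\sigma_U=\arg(1+1/U)$ and $\sigma_V=\arg(1+1/V)$. Both lie in $[-\frac\pi2,\frac\pi2]$. Taking arguments in \eqref{Eid} gives
\begin{equation}\label{ImD}
\Im\tilde D=-\psi-2\phi+\sigma_V-\sigma_U+\pi d\,\mathbf 1_{x<0}.
\end{equation}
The constant is fixed at $x=+\infty$. For $d=1$, the last term cancels the jump of $\sigma_U$ at the simple zero $x=0$ of $1+U$. Now $\Re\ell$ vanishes on the lower edge and $\Im\tilde D$ on the upper edge. Harmonic conjugation therefore gives
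\begin{equation}\label{flow}
\psi'=-K_2*r,\qquad D'=K_2*\big(\tfrac12\psi-\sigma_V+\chi\big),\qquad
\chi=\tfrac12\psi+2\phi+\sigma_U-\pi d\,\mathbf 1_{x<0}.
\end{equation}

We also use the functions $\gamma_B=\log\frac ym-\log(1+\frac1U)$ and $\gamma_A=\log Y-\log(1+\frac1V)$ on $S$. On the upper edge,
\begin{equation}\label{gamma}
2\Re\gamma_B=a+2b+\log(1+E/B),\qquad2\Re\gamma_A=2a+b+\log\big(1+1/(AE)\big).
\end{equation}
On the lower edge their imaginary parts are $-\sigma_U$ and $-\sigma_V$. Each is given by the Schwarz formula
\begin{equation}\label{schwarz}
\gamma(z)=\int_\RR\frac{\Re\gamma(x'+\frac\ir2)}{\cosh\pi(z-x')}\,dx'+\int_\RR\frac{\Im\gamma(x')}{\sinh\pi(x'-z)}\,dx' .
\end{equation}

\subsection{Uniform bounds}

Let $t\le1/N$ with $N$ large, and put
\begin{equation}
L=\pi^{-1}\log N,\qquad\varrho(x)=L-|x| .
\end{equation}
The positive constants $c,C$ depend only on $\phi$. We have $|m|\le\exp(-c\,\eE^{\pi\varrho})$ for $|s|\le\frac14$, and $m\ge c$ for real $x$ with $\varrho\le1$.

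\begin{Proposition}\label{prop:bounds}
On $\RR$, the functions $\psi,D',D'',a,b,r$ are bounded by $C$, and $-C\le D\le C+C\varrho^+$. Moreover $|Y|\le C$ for $|s|\le\frac12$, and $|y|\le C\exp(-c\,\eE^{\pi\varrho})$ for $|s|\le\frac14$.
\end{Proposition}

\begin{proof}
We first bound $\psi$. Let $h=fQ/(Q_3Q_{-3})$. By \eqref{P},
\[
G:=\frac{\eE^{\ir\phi}P_2(1+\zeta)}{QQ_4}
=\eE^{3\ir\phi/2}h_{-1}+\eE^{\ir\phi/2}h_{-3}+\eE^{-\ir\phi/2}h_3+\eE^{-3\ir\phi/2}h_1 .
\]
The sum telescopes: $\eE^{\ir\phi/2}G_1-\eE^{-\ir\phi/2}G_{-1}=2\ir\sin(2\phi)\,h$. The function $G$ is real on $\RR$ and analytic in $|s|\le1$. If $\phi=0$, it is periodic and bounded, hence a nonzero constant. Otherwise $\Im(\eE^{\ir\phi/2}G_1)$ has exactly $d$ zeros on $\RR$, and they are simple. Also $G$ is asymptotic to nonzero multiples of $1$ and $X^d$ at the two ends. By the argument principle, $G$ has at most $C$ real zeros. So $\psi$ meets $\pi+2\pi\mathbb Z$ at most $C$ times, and $|\psi|\le C$. Then \eqref{flow} bounds $D'$ and $D''$.

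Suppose that $D(x_0)=-M$ with $M$ large. By \eqref{top}, $|Y_{1/2}|^2\ge a^2/(4E)$. The functions $D$ and $\log a$ are Lipschitz, so \eqref{yY} gives $Y\ge c\,aE^{-1/2}$. Then \eqref{ab} gives
\[
a(x_0)\ge c\log\big(1+c\,\eE^{M/2}a(x_0)\big).
\]
As $a(x_0)>0$, this forces $a(x_0)\ge cM$. Hence $2r\ge\min(a,-D)-\log2\ge cM$ on $[x_0-1,x_0+1]$. Elsewhere $2r\ge-\log(1+E)\ge-C-C|x-x_0|$. By \eqref{flow}, $\psi$ drops by at least $cM-C$ on that interval. So $M\le C$.

Suppose next that $D(x_0)=M$ is large and $|x_0|\ge L$. Now $|y_{1/2}|^2\ge Eb^2/4$, and $m\ge c$ near $x_0$. The same argument gives $b(x_0)\ge cM$. Then $2r\le\log2-\min(b,D)\le-cM$ near $x_0$, and $2r\le\log(1+1/E)\le C$ everywhere. Again $M\le C$. Since $D$ is Lipschitz, $D\le C+C\varrho^+$.

Finally, $\log m+C\varrho^+\le C$. So \eqref{top} and \eqref{yY} give $\log y\le K_1*(a+2b)+C$ and $\log Y\le K_1*(2a+b)+C$. By \eqref{ab}, $M=\sup\max(a,b)$ satisfies $M\le\frac34M+C$. The bounds on $y$ and $Y$ follow from \eqref{top}, and so does $-b\le2r\le\log(1+1/E)$.
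\end{proof}

Cauchy's estimates now bound the derivatives of $y$ and $Y$ on $\RR$, and \eqref{top} bounds $r'$ and $r''$. Consequently $\tilde a'$ and $\ell'$ are bounded on $S$, and
\begin{equation}\label{bsmall}
|\tilde b|+|\tilde b'|\le C\eE^{-\pi\varrho}\quad\text{on }S.
\end{equation}
By \eqref{gamma} and \eqref{schwarz}, $\Re\gamma_A$ is bounded in $L^2$ on unit intervals of $\RR$. The identity $2\Re(1+v)=|1+v|^2+1-|v|^2$, with $v=1/V$, gives $\cos\sigma_V\ge\eE^{\Re\gamma_A}/(2+2Y)$. It follows that
\begin{equation}\label{sector}
K_2*|\sigma_V|\le\pi-c .
\end{equation}

\subsection{The central region}

A sequence of real points $x_N$, indexed by any sequence of sizes tending to infinity, is called \emph{deep} if $\varrho(x_N)\to\infty$. Put
\begin{equation}
\psi_*=\min(0,\pi-4\phi)\in(-\pi,0].
\end{equation}

\begin{Proposition}\label{prop:deep}
Along every deep sequence, $D\to\infty$, $\psi\to\psi_*$ and $A\to2\cos(\psi_*/3)$.
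\end{Proposition}

\begin{proof}
\emph{Step 1.} Consider a deep sequence along which $K_2*|r|\to0$ and $\psi\to\psi_\infty$. Then $\ell\to\ir\psi_\infty$ and $\tilde b\to0$ locally uniformly around $x_N$.

Suppose that $|\psi_\infty|<\pi$. If $a(x_N)\to0$ along a subsequence, then $Y\to0$ and $\tilde a\to0$ locally. So $\Re\gamma_A\to-\infty$ locally, against its $L^2$ bound. Hence $a(x_N)\ge c$, and $r\to0$ forces $D\to\infty$. We have $|Y_{1/2}|^2\ge ca^2$ with $\log a$ Lipschitz, so we may pass to the limit in \eqref{ab} and \eqref{yY}. Any local limit satisfies
\[
\log A=K_1*\log(1+Y),\qquad\log Y=K_1*\log|A+\eE^{\ir\psi_\infty}|^2,\qquad A\ge1 .
\]
The right sides increase with $A$. Thus $A^2-1\le|A+\eE^{\ir\psi_\infty}|$ holds for the number $\sup A$, and the reverse inequality holds for $\inf A$. The difference of the squares is $A(A^3-3A-2\cos\psi_\infty)$. Therefore $A\equiv2\cos(\psi_\infty/3)$, and $\sigma_V\to\psi_\infty/3$.

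So $K_2*(\frac12\psi-\sigma_V)\to\psi_\infty/3$ when $|\psi_\infty|<\pi$. When $|\psi_\infty|\ge\pi$, this quantity has the sign of $\psi_\infty$ and stays away from $0$, by \eqref{sector}.

Next, $|U|\to1$ and $\arg U\to\psi_\infty+4\phi$. If this limit lies in $((2k-1)\pi,(2k+1)\pi)$, then $\chi+\pi d\,\mathbf 1_{x<0}\to\pi k$. If it equals $(2k+1)\pi$, all limit points lie in $[\pi k,\pi(k+1)]$. Hence, in the limit, $\chi\ge0$ if $\psi_\infty>0$, $\chi\ge\pi$ if $\psi_*<\psi_\infty\le0$, and $\chi\le0$ if $\psi_\infty<\psi_*$.

By \eqref{flow} and compactness, for each $\theta>0$ there is therefore $\eta>0$ such that
\begin{equation}\label{sign}
\varrho\ge1/\eta,\quad K_2*|r|\le\eta,\quad\pm(\psi-\psi_*)\ge\theta
\qquad\Longrightarrow\qquad\pm D'\ge\eta .
\end{equation}

\emph{Step 2.} Suppose that $D$ stays bounded along a deep sequence, and take a local limit on $\RR$. In the limit $B=1$, so $r\ge0$ and $\psi$ is nonincreasing. Since $\psi$ is bounded, $r$ is integrable and tends to $0$ at $\pm\infty$. As $D\ge-C$, \eqref{sign} forces $\psi(+\infty)\ge\psi_*\ge\psi(-\infty)$. Hence $\psi\equiv\psi_*$ and $r\equiv0$. Step 1 then gives $D\to\infty$, a contradiction. So $D\to\infty$ and $r\to0$ along all deep sequences.

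\emph{Step 3.} Suppose that $\psi(x_N)\le\psi_*-2\theta$ along a deep sequence. Fix a large $\varrho_0$. Let $I$ be the longest interval with right endpoint $x_N$ on which $\psi\le\psi_*-\theta$ and $\varrho\ge\varrho_0$. By \eqref{sign}, $D(x)\ge D(x_N)+\eta|x-x_N|$ on $I$. Since $r\le1/(2E)$, we get $\int_Ir\le o(1)$. Also $r$ is small within distance $\varrho_0/2$ of $I$. So $\int_IK_2*r<\theta$ if $\varrho_0$ and $N$ are large, and $I$ must extend to $-L+\varrho_0$. There $D\le C+C\varrho_0$, whereas $D(x_N)\to\infty$. This is a contradiction. The case $\psi\ge\psi_*+2\theta$ is excluded in the same way by moving to the right. Step 1 now gives the limit of $A$.
\end{proof}

When $\psi_*=0$ we need more precision. Put $w=E^{-1/2}$ and $\varepsilon=|\psi|+w$.

\begin{Proposition}\label{prop:ode}
Suppose that $d=1$ or $\phi<\frac\pi4$. There is $\varrho_0$ such that, for $\varrho(x)\ge\varrho_0$,
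\begin{equation}\label{ode}
\psi'=-\tfrac12w^2+O(\varepsilon^3),\qquad D'=\tfrac13\psi+O(\varepsilon^2).
\end{equation}
On the segment $[x,x+\frac\ir2]$, the functions $\ell'$, $\tilde a-\log2$ and $\tilde a'$ are $O(\varepsilon(x)^2)$. Moreover $\Im\tilde D(x')=O(\varepsilon(x)\eE^{|x-x'|})$ for real $x'$.
\end{Proposition}

\begin{proof}
We first show that $\chi=O(\eE^{-\pi\varrho})$ for $\varrho\ge\varrho_0$. For $d=0$, $\arg U$ stays in a compact subset of $(-\pi,\pi)$. Hence $\sigma_U=-\frac12\arg U+O(y)$, and \eqref{bsmall} applies.

For $d=1$, we have $U(0)=-1$, so $\arg U(0)=\pi$ by Proposition~\ref{prop:deep}. The harmonic function $\log|U|$ is at least $c\,\eE^{-C\varrho}$ on the upper edge, by \eqref{top}. On the lower edge it is nonnegative, and doubly exponentially small in $\varrho$ together with its derivatives. So $(\arg U)'=-\partial_s\log|U|\le-c\,\eE^{-C\varrho}$. Thus $\pi-\arg U$ has the sign of $x$ and modulus at least $c\,\eE^{-C\varrho}\min(|x|,1)$. Therefore
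\[
\sigma_U=-\tfrac12\arg U+\pi\mathbf 1_{x<0}+O\big(y/|\pi-\arg U|\big).
\]
Since $y$ has a double zero at $0$, the error is doubly exponentially small, and the claim follows.

By \eqref{flow}, $D'\to0$ along deep sequences. Also $D$ is bounded where $\varrho$ is bounded above. So for any fixed small $\eta>0$,
\[
w(x')\le Cw(x)\eE^{\eta|x-x'|}\qquad\text{for all }x,x' .
\]
In particular $b=O(w^4)$. From \eqref{top} we get $r,r',r''=O(w^2)$, so $\ell'=O(w^2)$ on the segment. It follows that $\varepsilon(x')\le C\varepsilon(x)\eE^{3\eta|x-x'|}$. All our kernels decay at least like $\eE^{-\pi|x|}$, so bounds $O(\varepsilon^k)$ with $k\le4$ are preserved by convolution.

Where $\varrho\ge\varrho_0$, \eqref{top} gives $\log|Y_{1/2}|^2=2\log(1+A)+O(\varepsilon^2)$. At other points $x'$ we have $\varepsilon(x')\ge c$, and the error is $O(1+|x-x'|)$ because $\log a$ is Lipschitz. Now \eqref{ab} and \eqref{yY} give
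\[
|a-\log2|\le2K_1*K_1*|a-\log2|+C\varepsilon^2 .
\]
This inequality is trivial where $\varrho<\varrho_0$. The kernel $2K_1*K_1$ has integral $\frac12$, so iteration gives $a-\log2=O(\varepsilon^2)$. By \eqref{yY}, $Y-3$ and its derivatives are also $O(\varepsilon^2)$. The bounds on $\tilde a$ follow. Finally $r=\frac14w^2+O(\varepsilon^4)$ and $\sigma_V=\frac13\psi+O(\varepsilon^2)$. Substitution in \eqref{ImD} and \eqref{flow} proves the remaining statements.
\end{proof}

\section{Finite-size corrections}\label{sec:fsc}

We now prove Theorem~\ref{thm:c}. The Perron eigenvalue is continuous at $t=0$. So we may choose $t=t_N\le1/N$ small enough to change $c_{N,d}$ by less than $1/N$. The case $d=0$, $\phi=\frac\pi4$ follows from the others, because the Perron eigenvalue increases with $\alpha$.

\subsection{A dilogarithm identity}

We have $\log(\Lambda_{N,d}/\rho_1^N)=b(\ir s)$ with $s=u/\delta-\frac12$, up to the error just mentioned, and $\cos\pi s=\sin8u$. In \eqref{ab}, the region $|x|<L/2$ is negligible by Proposition~\ref{prop:bounds}. For $x\ge L/2$, $(\log m)'=2\pi N\eE^{-\pi x}(1+O(1/N))$. Since $y$ is even,
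\begin{equation}\label{cE}
c_{N,d}=\frac6{\pi^2}\int_{L/2}^\infty\log(1+y)\,d\log m+O(1/N).
\end{equation}

Let $\cL(q)=-\mathrm{Li}_2(-q)$, so that $d\cL(q)=\log(1+q)\,d\log q$. On the part $x>0$ of $S$, consider the holomorphic form
\begin{equation}
\vartheta=\gamma_B\,d\tilde b+\gamma_A\,d\tilde a-\ell\,d\tilde D
=\gamma_B\,d\log U+\gamma_A\,d\log V+(\gamma_A-\gamma_B)\,d\ell-\ell\,d\tilde D .
\end{equation}
On the upper edge, the first expression with \eqref{top} and \eqref{gamma} gives $2\Re\vartheta=d\Phi_1$, where
\begin{equation}
\Phi_1=a^2+ab+\tfrac12b^2+bD-\tfrac{\pi^2}6+\cL(B/E)-\cL\big(1/(AE)\big).
\end{equation}
On the lower edge, the second expression with \eqref{ImD} gives $2\Re\vartheta=d\Phi_0+\log(1+y)\,d\log m$, where
\begin{equation}
\begin{split}
\Phi_0={}&\log(y/m)\log(1+y)-\cL(y)+\log Y\log(1+Y)-\cL(Y)\\
&+2\Re\big[\cL(1/U)+\cL(1/V)\big]+2\psi\Im\tilde D+\psi^2+4\phi\psi .
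\end{split}
\end{equation}
Cauchy's theorem therefore yields
\begin{equation}\label{virial}
\int_x^\infty\log(1+y)\,d\log m=\Theta(x)-\Theta(\infty),\qquad
\Theta(x)=\Phi_0(x)-\Phi_1(x)+2\Re\int_x^{x+\ir/2}\vartheta .
\end{equation}

At $x=+\infty$ we have $A=B=1+2\cos\phi$, $y=Y=A^2-1$, $E=1$, $\psi=-2\phi$ and $U=V=A\eE^{2\ir\phi}$. Use
\[
A+\eE^{-2\ir\phi}=4\eE^{-\ir\phi/2}\cos\phi\cos\tfrac\phi2,\qquad Y=8\cos\phi\cos^2\tfrac\phi2 .
\]
These give $d\Theta(\infty)/d\phi=-12\phi$. At $\phi=\frac\pi2$, where $A=1$, the value is $-\frac32\pi^2$. Hence
\begin{equation}\label{Thinf}
\Theta(\infty)=-6\phi^2 .
\end{equation}

\subsection{The two branches}

We evaluate $\Theta$ at $x=L/2$. On the vertical segment, $\tilde b$ and $\tilde b'$ are $O(N^{-1/2})$, and $D(x)=O(L)$. By \eqref{schwarz}, the integrals of $|\gamma_B|$ and $|\gamma_A|$ along the segment are $O(L)$ and $O(1)$. So all terms involving $y$, $b$ or $d\tilde b$ are bounded by a negative power of $N$.

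The function $\cL$ is H\"older continuous on the closed unit disc, and $2\Re\cL(\eE^{\ir\theta})=\frac{\pi^2}6-\frac12\theta^2$ for $|\theta|\le\pi$. This evaluates the term in $U$. Also
\begin{equation}\label{vert}
-2\Re\int_x^{x+\ir/2}\ell\,d\tilde D=-2\psi\Im\tilde D(x)-2\Re\int_x^{x+\ir/2}(\ell-\ir\psi(x))\,d\tilde D .
\end{equation}
The first term cancels its counterpart in $\Phi_0$. The second tends to $0$, because $|\tilde D'(x+\ir s)|\le C/s$ and $\ell'\to0$. The integral of $\gamma_A\,d\tilde a$ tends to $0$ as well. By Proposition~\ref{prop:deep},
\[
\Theta(L/2)\to\frac{\pi^2}3-8\phi^2+\frac{\psi_*^2}2+\mathcal G(\psi_*),\qquad
\mathcal G(\psi)=2a\log Y-\cL(Y)+2\Re\cL(\eE^{\ir\psi}/A)-a^2 .
\]
In $\mathcal G$ we set $A=2\cos(\psi/3)$ and $Y=A^2-1$, so that $A+\eE^{\ir\psi}=Y\eE^{\ir\psi/3}$. Then $\mathcal G'=-\frac23\psi$ and $\mathcal G(\pi)=-\frac{\pi^2}3$. Hence $\mathcal G=-\frac13\psi^2$. With \eqref{cE}, \eqref{virial} and \eqref{Thinf},
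\begin{equation}
c_{N,d}\to2-\frac{12\phi^2}{\pi^2}+\frac{\psi_*^2}{\pi^2}.
\end{equation}
This proves \eqref{c2}, and the leading terms of \eqref{c1} and \eqref{c3}.

\subsection{The logarithmic correction}

Let $\psi_*=0$. We repeat the evaluation using Proposition~\ref{prop:ode}. For $d=1$, its proof shows that $\arg U<\pi$ at $x=L/2$, so the formula for $\Re\cL(1/U)$ still applies. The last term of \eqref{vert} is $O(\varepsilon^3)$. The dilogarithms in $\Phi_1$ give $\frac12w^2+O(\varepsilon^4)$.

Write $a_0=\Re\tilde a(x)-\log2$ and $a_1=a(x)-\log2$. Both are $O(\varepsilon^2)$. Up to $O(\varepsilon^3)$, the remaining terms contribute as follows:
\[
\begin{array}{ll}
\log Y\log(1+Y)-\cL(Y)+2\Re\cL(1/V)-a^2:&\mathcal G(0)-\frac13\psi^2+2(a_0-a_1)\log2,\\[4pt]
2\Re\int\gamma_A\,d\tilde a:&2(a_1-a_0)\log2 .
\end{array}
\]
In the second line we used that $\gamma_A-\log2$ is $O(\varepsilon)$ in $L^1$ on the segment, by \eqref{schwarz}. The terms in $a_0$ and $a_1$ cancel. Hence, for some $c>0$,
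\begin{equation}\label{cI}
c_{N,d}=2-\frac{12\phi^2}{\pi^2}-\frac{3w^2-\psi^2}{\pi^2}\bigg|_{x=L/2}+O\big(\varepsilon(L/2)^3+N^{-c}\big).
\end{equation}

It remains to solve \eqref{ode} on $|x|\le L-\varrho_0$. We take $\varrho_0$ so large that $\varepsilon$ is small there. Put $W=1/w$ and $p=\psi W$. Both are bounded at the endpoints. If $p$ is large and positive at some point, \eqref{ode} gives $p'>0$, so $p$ increases up to the right endpoint. The same argument applies to large negative $p$, moving left. Thus $p$ is bounded, and \eqref{ode} becomes
\begin{equation}
W'=\frac p6+O(1/W),\qquad p'=\frac{p^2-3+O(1/W)}{6W}.
\end{equation}
Let $W$ attain its maximum $W_*$ at $x_*$. Then $W_*\to\infty$ and $p(x_*)\to0$. Put $\tau=(x-x_*)/(\sqrt{12}\,W_*)$. Continuous dependence for ordinary differential equations gives
\begin{equation}
W/W_*\to\cos\tau,\qquad p\to-\sqrt3\sin\tau,
\end{equation}
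uniformly on compact subsets of $|\tau|<\frac\pi2$.

Once $p\le-1$, this inequality persists to the right, and $W'\le-\frac17$. So the distance from such a point to the right endpoint is at most $7W$. The left side is symmetric. Therefore $2L\sim\pi\sqrt{12}\,W_*$ and $x_*=o(L)$. At $x=L/2$ we have $\tau\to\frac\pi4$, $\varepsilon=O(1/L)$ and
\[
3w^2-\psi^2=\frac{3-p^2}{W^2}\sim\frac3{W_*^2}\sim\frac{9\pi^2}{L^2}=\frac{9\pi^4}{\log^2N}.
\]
With \eqref{cI}, this proves \eqref{c1} and \eqref{c3}. \qed

\section{Continuous spectrum}\label{sec:cont}

An \emph{analytic multifunction} on a plane domain is an upper semicontinuous map $\alpha\mapsto\Gamma(\alpha)$ to nonempty compact subsets of $\mathbb C$ with the following local property. For every function $v$ that is plurisubharmonic near the graph, $\max_{\mu\in\Gamma(\alpha)}v(\alpha,\mu)$ is subharmonic. The spectrum of a holomorphic matrix function is an example. We use two known results \cite[Chapter VII]{Aup}; a short proof of the first is in \cite{LRRS}.
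\begin{enumerate}
\item[(i)] \emph{Scarcity theorem.} If $\Gamma(\alpha)$ is at most countable for all $\alpha$ in a non-polar set, then it is at most countable for all $\alpha$.
\item[(ii)] \emph{Identity principle.} If $\Gamma(\alpha)$ is at most countable for all $\alpha$, then $\{\alpha:0\in\Gamma(\alpha)\}$ is at most countable or is the whole domain.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The entries of $\Tb(\delta/2)$ are polynomials in $\alpha$ with nonnegative coefficients. So the spectral radius at $\alpha$ is at most the Perron eigenvalue at $|\alpha|$. By \eqref{c1} with $\phi=0$, the sets $\Sigma_N(\alpha)$ are uniformly bounded for $|\alpha|<2$.

Let $\Gamma(\alpha)\supseteq\Sigma(\alpha)$ be the set of subsequential limits of points of $\Sigma_N(\alpha_N)$, where $\alpha_N\to\alpha$ and $N\in\mathcal N$. Its graph is closed. Let $v$ be continuous and plurisubharmonic near this graph, and put $v_N(\alpha)=\max_{\mu\in\Sigma_N(\alpha)}v(\alpha,\mu)$. Then
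\[
\max_{\mu\in\Gamma(\alpha)}v(\alpha,\mu)=\lim_{n\to\infty}\Big(\sup_{N\ge n}v_N\Big)^*(\alpha),
\]
where $*$ denotes upper semicontinuous regularisation. The right side is a decreasing limit of subharmonic functions. General $v$ follow by approximation, so $\Gamma$ is an analytic multifunction.

By the Brelot--Cartan theorem \cite{Ran}, the right side equals $\limsup v_N$ outside a polar set. Apply this to $v=|q(\mu)|$ for all polynomials $q$ with coefficients in $\mathbb Q(\ir)$. Outside one polar set, $\Gamma(\alpha)$ and $\Sigma(\alpha)$ have the same polynomial hull. Countable compact sets are polynomially convex. So if $\Sigma(\alpha)$ were at most countable on a non-polar set, the same would hold for $\Gamma(\alpha)$. By (i), $\Gamma(\alpha)$ would be at most countable for every $\alpha$.

The function
\[
\mu(\alpha)=\exp\Big(\frac\pi6\Big[-1+4\Big(1-\frac{\arccos(\alpha/2)}\pi\Big)^2\Big]\Big)
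\]
is holomorphic for $|\alpha|<2$. By \eqref{c2}, $\mu(\alpha)\in\Gamma(\alpha)$ for $0<\alpha<\sqrt2$. Applying (ii) to $\Gamma-\mu$ gives $\mu(\alpha)\in\Gamma(\alpha)$ for all $\alpha$. But for $\sqrt2<\alpha<2$, \eqref{c1} and positivity bound the points of $\Gamma(\alpha)$ in modulus by
\[
\exp\Big(\frac\pi6\Big[2-\frac{12\phi^2}{\pi^2}\Big]\Big)=\mu(\alpha)\exp\Big(-\frac\pi6\Big(1-\frac{4\phi}\pi\Big)^2\Big)<\mu(\alpha).
\]
This is a contradiction.
\end{proof}

\section{Conclusion}

We have obtained the effective central charge, the one-leg exponent and their logarithmic corrections at the Bl\"ote--Nienhuis theta point. We have also shown that this model with positive weights has an uncountable limiting spectrum. In the integral equations, the non-compact degree of freedom is the function $W$. For $\phi<\frac\pi4$ it is a standing wave in a box of length $\frac2\pi\log N$. For $\phi>\frac\pi4$, the phase $\psi$ locks at $\pi-4\phi$, and this gives the discrete state predicted in \cite{VJS14}.

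Several problems remain. The two-leg exponent is predicted to be $\frac1{12}$, which would give $\nu=\frac{12}{23}$ \cite{WBN}. That value requires $y<0$ somewhere, so Proposition~\ref{prop:strips} does not extend to it. Theorem~\ref{thm:cont} gives neither the location of the continuum nor its density of states, and it leaves an exceptional set of values of $\alpha$. Our exponents are those of the transfer matrix on the cylinder; relating them to polymers in the plane is a separate question. Finally, the identities \eqref{PP}--\eqref{Eid} are special to $\lambda=\frac{3\pi}8$, and the rest of regime III needs a substitute for them.

\appendix

\section{Proof of the analyticity properties}

\subsection{Completeness of the fusion relations}\label{app:complete}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
With the constant term fixed, \eqref{fusion} consists of $2N$ equations in $2N$ unknowns. We let $\phi$ and the $\xi_j$ range over the connected complex parameter space allowed by the hypothesis. There, $f$ is coprime to $f_{\pm1},f_{\pm2},f_{\pm3}$. Multiplying the second relation by $\Lambda_1$ and using the first gives $f\mid\Lambda_1\Lambda_3-f_1f_2\Lambda_{-2}$.

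Solutions are locally bounded in the parameters. Otherwise, rescaling and passing to a limit gives a polynomial $\Lambda\ne0$ with zero constant term, such that $f\mid\Lambda\Lambda_{-2}$ and $f\mid\Lambda_1\Lambda_3$. The four shifted zero sets of $f$ are disjoint. So $\Lambda$ has $2N+1$ zeros, which is impossible. Hence the solution set is finite, and each solution is a limit of solutions at generic parameters.

For distinct $\xi_j$, evaluate $\Lambda,\Lambda_1,\Lambda_{-2},\Lambda_3$ at the zeros of $f$. This embeds the space of unknowns as an affine subspace of $\mathbb C^{4N}$. The equations say that the image lies in a product of $N$ surfaces $\{v_0v_1=\kappa,\ v_0v_2=\kappa'v_3\}$, each of degree $3$. By B\'ezout's theorem there are at most $3^N$ solutions.

The joint eigenvalues on $\mathsf H(\phi)$ are solutions, so it suffices to show that they are generically distinct. Orienting the loops maps $\stan_{N,|d|}$ to the sector of magnetisation $d$ of the twisted nineteen-vertex model \cite{WBN}. For generic twist this map is an isomorphism; apply \cite{MDSA} to each set of occupied sites. As $\eE^{\ir\phi}\to\infty$, the transfer matrix divided by the twist tends to an extreme diagonal entry of the monodromy matrix. By arrow conservation, this entry is triangular in the arrow basis. Its eigenvalues are $\prod_j\rho_{k_j}(u-\xi_j)$ with $k_j\in\{7,8,9\}$, and these are distinct for generic $\xi_j$.
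\end{proof}

\subsection{Continuation in the inhomogeneities}\label{app:strips}

\begin{proof}[Proof of Proposition~\ref{prop:strips}]
We call $Q$ \emph{admissible} if it has all the stated properties.

\emph{Step 1: a solution near $t=1$.} Let $M=(N-d)/2$ and $\tau=(1-t)/2$. We look for $Q$ with zeros $\frac{5\ir}2+\tau v_k$, $1\le k\le M$, and their complex conjugates. Let $q(v)=\prod_k(v-v_k)$, and let $\bar q$ have the conjugate coefficients. At $z=\frac{5\ir}2+\tau v$,
\[
\frac{\eE^{\ir\phi}f_{-3}Q_{-2}Q_{-3}}{f_3Q_2Q_3}=\kappa\,\frac{(v-\ir)^M}{\bar q(v)}\,(1+O(\tau)).
\]
Here $\kappa=\eE^{\ir\phi}$ for $d=0$, and $\kappa=\eE^{\ir(\phi-\pi/4)}\sin\frac\pi{16}/\sin\frac{11\pi}{16}$ for $d=1$. In both cases $|1+\kappa|>1$. At $\tau=0$, the condition that $P$ be a polynomial becomes
\[
(1+\kappa)q=\bar q+\kappa(v-\ir)^M .
\]
This is an invertible real-linear system for the coefficients of $q$. Its solution is proportional to $\kappa(1+\bar\kappa)(v-\ir)^M+\bar\kappa(v+\ir)^M$, so all its roots satisfy $\Im v>0$ and $v\ne\ir$. The implicit function theorem gives a solution for small $\tau$, analytic in $\tau$ and $\phi$. It satisfies (a).

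By (a), $Q_{-3}$ and $Q_2$ are coprime, so \eqref{TQ} shows that $\Lambda$ is a polynomial. Since $v_k\neq\ir$, $Q_{\pm3}$ are coprime to $f$. Modulo $f$, the shifts of \eqref{TQ} give
\[
\begin{aligned}
\Lambda Q_{-3}&\equiv\eE^{\ir\phi}f_{-1}f_2Q_3,&\Lambda_1Q_3&\equiv\eE^{-\ir\phi}f_1f_{-2}Q_{-3},\\
\Lambda_{-2}Q_3&\equiv\eE^{-\ir\phi/2}f_{-2}P,&\Lambda_3Q_{-3}&\equiv\eE^{\ir\phi/2}f_2P .
\end{aligned}
\]
These imply \eqref{fusion}. So $\Lambda$ is an eigenvalue on $\mathsf H(\phi)$, by Proposition~\ref{prop:complete}.

As $t\to1$, the paired factors cancel from each of the three terms of $B$. Thus $B$ tends to its value for $d$ sites and $Q=1$. This is $1+2\cos\phi$ for $d=0$. For $d=1$ it is given by
\[
B_{-1/2}=1+\sqrt2\;\frac{\sinh\delta z\,\sinh\delta(z-\ir)}{\sinh\delta(z+\ir)\,\sinh\delta(z-2\ir)} .
\]
The fraction has nonnegative real part on the lines $s=0$ and $s=4$, and its only zero on them is a simple one at $z=0$. So the limits of $A$ and $B$ satisfy (b) and (c). The limit of $P$ has zeros only at $\pm\frac\ir2$, $\pm\frac{7\ir}2$ and, for $d=1$, at $4\ir$. For $d=1$, the function $y$ is even and vanishes at $0$ for all $t$, since the solution is unique and hence symmetric under $z\mapsto-z$. Hence $Q$ is admissible for $t$ near $1$.

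\emph{Step 2: it is the Perron eigenvalue.} At $t=1$ and $u=\delta/2$, the paired faces have parameters $\delta$ and $0$. Each pair joins its two upper nodes by a cap. So $\Tb(\delta/2)$ factors through the $d$-site system, and its nonzero eigenvalues are those of the $d$-site transfer matrix. For $t$ near $1$, each summand of $\mathsf H(\phi)$ with label at most $d$ in modulus therefore has exactly one eigenvalue away from $0$. The other summands have none.

Our solution has a nonzero limit at $u=\delta/2$, so it is one of these. For $d=0$ this identifies it. For $d=1$, take $\phi\ne\frac\pi4$ close to $\frac\pi4$. The second limit in \eqref{braid} then places it in the summand with label $1$, and we let $\phi\to\frac\pi4$.

\emph{Step 3: continuation.} Eliminating $P$ from \eqref{TQ} gives the linear equation
\begin{equation}\label{linear}
\eE^{\ir\phi/2}f_2\big(\Lambda_{-2}Q_3-\eE^{\ir\phi}ff_{-3}Q_1\big)
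=\eE^{-\ir\phi/2}f_{-2}\big(\Lambda_3Q_{-3}-\eE^{-\ir\phi}ff_3Q_{-1}\big).
\end{equation}
An admissible $Q$ spans its polynomial solutions of degree at most $N-d$. To see this, let $FQ$ be another one, and put
\[
h=\frac{fQ}{Q_3Q_{-3}},\qquad g=\frac{F_3-F_{-3}}h,\qquad k=\frac{\eE^{\ir\phi/2}g_3-\eE^{-\ir\phi/2}g_{-3}}h .
\]
Then \eqref{linear} reads $\eE^{\ir\phi}k_3=\eE^{-\ir\phi}k_{-3}$, so $|k|$ has period $2\ir$. The poles of $g$ and $k$ lie among the zeros of $ff_3f_{-3}Q$, none of which is in $\frac12\le s\le\frac52$. Both functions are bounded as $x\to-\infty$ and vanish as $x\to+\infty$. By Liouville's theorem $k=0$, and then in the same way $g=0$. So $F$ has period $2\ir$. It is bounded in $|s|\le1$, hence constant.

The Perron eigenvalue is analytic in $t\in(0,1)$. By Cramer's rule applied to \eqref{linear}, the solution of Step 1 extends, up to scale, to a nonzero analytic family $Q^{(t)}$ on $(0,1)$. Reality and \eqref{TQ} persist by analytic continuation. Suppose that $Q^{(t)}$ is admissible for all $t\in(t_0,1)$, with $t_0>0$. We show that it is admissible at and near $t_0$, which completes the proof.

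\emph{Step 4: no zeros escape.} Let $z_k$ be the zeros of $Q$. Expand \eqref{TQ} at $X=0$. The coefficient of $X$ in $\Lambda$ is a term depending only on $f$ and $\phi$, minus
\[
2\sqrt2\,\eE^{\ir\pi/8}\Big[\cos\Big(\phi-\frac{5\pi}8\Big)+\cos\frac\pi8\Big]\sum_k\eE^{\pi z_k/4}.
\]
For $|\phi|<\frac\pi2$, the bracket vanishes only at $\phi=-\frac\pi4$. By (a), each term of the sum has real part at most $-\cos\frac{3\pi}8$ times its modulus. So $\Re z_k$ stays bounded above as $t\downarrow t_0$. The reflection $z\mapsto-z$ replaces $\phi$ by $\frac{\pi d}2-\phi\ne-\frac\pi4$, and gives a lower bound. Thus $Q^{(t_0)}$ has degree $N-d$ and a nonzero constant term.

\emph{Step 5: no zeros reach the boundaries.} At $t_0$, the zeros of $Q$ lie in $\frac52\le|s|\le3$. The functions $A,B,P$ have no zeros in the open strips, by Hurwitz's theorem, and $y,Y\ge0$ on $\RR$. Since $|B_{1/2}|^2=1+y$ and $|A_{1/2}|^2=1+Y$, the functions $A$ and $B$ satisfy (b). By \eqref{ab} they exceed $1$ on $\RR$. Then \eqref{PP} shows that $P$ satisfies (b). Next, \eqref{P} gives
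\[
\begin{aligned}
P_{5/2}Q_{5/2}&=\eE^{\ir\phi/2}f_{-1/2}Q_{1/2}Q_{-1/2}+\eE^{-\ir\phi/2}f_{-5/2}Q_{-7/2}Q_{-5/2},\\
P_3Q_3&=\eE^{\ir\phi/2}fQQ_1+\eE^{-\ir\phi/2}f_{-2}Q_{-2}Q_{-3}.
\end{aligned}
\]
As $Q$ is real, the first identity excludes zeros on $|s|=\frac52$. The second excludes zeros on $|s|=3$, except possibly at $x=0$ when $d=1$.

The first formula in \eqref{top} gives $|U|,|V|>1$ on the upper edge of $S$, and $|U|,|V|\ge1$ on the lower edge. By the minimum principle and Hopf's lemma, the real zeros of $1+U$ and $1+V$ are simple. By \eqref{yU}, so are those of $yQ_3/f$ and of $Y$. A nonnegative function has no simple zeros. So $Y>0$, and $y>0$ wherever $f\ne0$. For $d=1$, the function $y/f$ vanishes at $0$ because $y$ is even. This zero must be simple, and $Q_3(0)\ne0$. Hence (a) and (c) hold at $t_0$.

Conditions (a)--(c) are open in $t$, also at $x=\pm\infty$. Indeed, the limits \eqref{braid} exceed $1$, and the extreme coefficients of $P$ are nonzero. Finally, $P$ remains a polynomial near $t_0$, because $fP_2$ is one by \eqref{TQ} and $f_{-2}$ is coprime to $Q$.
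\end{proof}

\begin{thebibliography}{99}
\bibitem{KP92} A.~Kl\"umper, P.A.~Pearce, \emph{Conformal weights of RSOS lattice models and their fusion hierarchies}, Physica A 183 (1992) 304.
\bibitem{MDP} A.~Morin-Duchesne, P.A.~Pearce, \emph{Fusion hierarchies, $T$-systems and $Y$-systems for the dilute $A_2^{(2)}$ loop models}, J.~Stat.~Mech. (2019).
\bibitem{MDKP} A.~Morin-Duchesne, A.~Kl\"umper, P.A.~Pearce, \emph{Critical site percolation on the triangular lattice: from integrability to conformal partition functions}, J.~Stat.~Mech. (2023).
\bibitem{IK} A.G.~Izergin, V.E.~Korepin, \emph{The inverse scattering method approach to the quantum Shabat--Mikhailov model}, Commun.~Math.~Phys. 79 (1981) 303.
\bibitem{BN} H.W.J.~Bl\"ote, B.~Nienhuis, \emph{Critical behaviour and conformal anomaly of the $O(n)$ model on the square lattice}, J.~Phys.~A 22 (1989) 1415.
\bibitem{WBN} S.O.~Warnaar, M.T.~Batchelor, B.~Nienhuis, \emph{Critical properties of the Izergin--Korepin and solvable $O(n)$ models and their related quantum spin chains}, J.~Phys.~A 25 (1992) 3077.
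\bibitem{DS} B.~Duplantier, H.~Saleur, \emph{Exact tricritical exponents for polymers at the $\Theta$ point in two dimensions}, Phys.~Rev.~Lett. 59 (1987) 539.
\bibitem{BOP} A.~Bedini, A.L.~Owczarek, T.~Prellberg, \emph{Numerical simulation of a lattice polymer model at its integrable point}, J.~Phys.~A 46 (2013) 265003.
\bibitem{VJS14} \'E.~Vernier, J.L.~Jacobsen, H.~Saleur, \emph{Non compact conformal field theory and the $a_2^{(2)}$ (Izergin--Korepin) model in regime III}, arXiv:1404.4497.
\bibitem{VJS15} \'E.~Vernier, J.L.~Jacobsen, H.~Saleur, \emph{A new look at the collapse of two-dimensional polymers}, arXiv:1505.07007.
\bibitem{IJS} Y.~Ikhlef, J.L.~Jacobsen, H.~Saleur, \emph{An integrable spin chain for the $SL(2,\mathbb R)/U(1)$ black hole sigma model}, arXiv:1109.1119.
\bibitem{CI} C.~Candu, Y.~Ikhlef, \emph{Non-linear integral equations for the $SL(2,\mathbb R)/U(1)$ black hole sigma model}, arXiv:1306.2646.
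\bibitem{BKKL} V.V.~Bazhanov, G.A.~Kotousov, S.M.~Koval, S.L.~Lukyanov, \emph{Scaling limit of the $\mathcal Z_2$ invariant inhomogeneous six-vertex model}, arXiv:2010.10613.
\bibitem{Kl} A.~Kl\"umper, \emph{Thermodynamics of the anisotropic spin-1/2 Heisenberg chain and related quantum chains}, Z.~Phys.~B 91 (1993) 507.
\bibitem{Zam} Al.B.~Zamolodchikov, \emph{On the thermodynamic Bethe ansatz equation in the sinh-Gordon model}, J.~Phys.~A 39 (2006) 12863.
\bibitem{Hao} K.~Hao, J.~Cao, G.-L.~Li, W.-L.~Yang, K.~Shi, Y.~Wang, \emph{Exact solution of the Izergin--Korepin model with general non-diagonal boundary terms}, arXiv:1403.7915.
\bibitem{VR} V.I.~Vichirko, N.Yu.~Reshetikhin, \emph{Excitation spectrum of the anisotropic generalization of an $SU_3$ magnet}, Theor.~Math.~Phys. 56 (1983) 805.
\bibitem{Aup} B.~Aupetit, \emph{A Primer on Spectral Theory}, Springer (1991).
\bibitem{LRRS} N.~Levenberg, T.J.~Ransford, J.~Rostand, Z.~S\l odkowski, \emph{Countability via capacity}, Math.~Z. 242 (2002) 399.
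\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995).
\bibitem{MDSA} A.~Morin-Duchesne, Y.~Saint-Aubin, \emph{A homomorphism between link and XXZ modules over the periodic Temperley--Lieb algebra}, J.~Phys.~A 46 (2013) 285207.
\end{thebibliography}

\end{document}
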